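\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\numberwithin{equation}{section}

\def\To{\longrightarrow}
\def\one{\mathbf 1}
\def\ZZ{\mathbb Z}
\def\FF{\mathbb F}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cJ{\mathcal J}
\def\cV{\mathcal V}
\def\cW{\mathcal W}
\def\real{\operatorname{Real}}
\def\moo{\operatorname{Moo}}
\def\sg{\operatorname{Sg}}
\def\map{\operatorname{map}}
\def\ext{\operatorname{Ext}}
\def\defo{\operatorname{Def}}
\def\gr{\operatorname{gr}}
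\def\HH{\operatorname{HH}}
\def\cofib{\operatorname{cofib}}
\def\fib{\operatorname{fib}}
\def\id{\operatorname{id}}
\def\op{\mathrm{op}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Dg algebras, filtered rings and singularity categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the dg algebras with a given homology algebra $B$, over any commutative ring, as multiplications on two-cell bimodules. When $B$ is Gorenstein and sparse enough, we prove that their classification only depends on the singularity category of bimodules. As a consequence, if $B$ is a graded $\FF_p$-algebra of Hochschild dimension at most two, then dg rings with homology $B$ in even degrees are in bijection with complete filtered rings with associated graded $B$. We also obtain a periodicity theorem in all finite dimensions, and we extend the existence and uniqueness theorem behind the derived Auslander--Iyama correspondence to Gorenstein algebras.
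\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A differential graded (dg) algebra is not determined by its homology, and it is a basic problem to list all dg algebras with a given homology algebra up to quasi-isomorphism. Over a field, Kadeishvili \cite{Kad} translated this into a question about $A_\infty$-structures. Over a commutative ring, Sagave \cite{Sag} replaced them with derived $A_\infty$-structures on a projective resolution, see also \cite{MM}. This problem is one of the motivations for the model structures of Muro and Roitzheim on bicomplexes and twisted complexes \cite{MR}. The theory provides good criteria for the list to have exactly one entry \cite{RW}.

\bigskip
Much less is known when the list is long, even over $\ZZ$. Dugger and Shipley \cite{DS} classified the dg rings whose homology is an exterior $\FF_p$-algebra on one generator of positive degree. For a generator of degree $-1$, Dwyer, Greenlees, and Iyengar \cite{DGI} found a bijection with complete discrete valuation rings with residue field $\FF_p$. They left open the lower degrees, which are Koszul dual to polynomial homology $\FF_p[x]$. Bay{\i}nd{\i}r and Land \cite{BL} showed that there are infinitely many dg rings with this homology when $|x|>0$ is even.

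\bigskip
Our first goal is a general classification principle. Let $B$ be a $\ZZ$-graded algebra over a commutative ring $k$. For $s\geq1$, let $\real_s(B)$ be the set of quasi-isomorphism classes of dg algebras whose homology is identified with $B$, with $B_w$ placed in degree $sw$. Let $\real_0(B)$ be the set of isomorphism classes of complete filtered algebras whose associated graded is identified with $B$.

A bicomplex is a graded complex with an action of the exterior algebra on the horizontal differential. We will see that an element of $\real_s(B)$ amounts to a twisted form of this exterior algebra, acting on complexes of graded $B$-modules. More precisely, it is a \emph{Moore algebra}, i.e.~an associative algebra $M$ in a derived category of bimodules which fits in a cofibre sequence
\[\one\To M\To U_s=B(-1)[-s-1].\]
This needs no hypotheses on $B$ or $k$. Now suppose that $B$ is \emph{$g$-Gorenstein}: it has finite projective dimension over $k$, and its derived Hochschild cohomology with coefficients in free bimodules vanishes above degree $g$. Let $\sg(B)$ be the monoidal singularity category, in which bimodules of finite projective dimension become zero. Our main result, Theorem \ref{main}, is a bijection
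\[\real_s(B)\cong\{\text{Moore algebras of type $U_s$ in $\sg(B)$}\}/\cong,\qquad s\geq g-1.\]
The range is optimal. On the right, $s$ only enters through the isomorphism class of the invertible object $U_s$, and different values of $s$ often give isomorphic objects of $\sg(B)$.

\bigskip
We then apply this over $k=\ZZ$. If $B$ is any graded $\FF_p$-algebra of Hochschild dimension at most $2$, we obtain
\[\real_s(B)\cong\real_0(B)\qquad\text{for all even }s.\]
So the homotopy classification of dg rings with homology $B$ is the ordinary classification of filtered rings with associated graded $B$. For instance, dg rings with homology $\FF_p[x,y]$, $|x|=|y|=2$, correspond to complete local rings, commutative or not, with associated graded $\FF_p[x,y]$. Dg division rings with finite homology groups and even period correspond to non-archimedean local division rings. The comparison map is no longer injective in dimension $3$. Nevertheless, for every graded $\FF_p$-algebra of finite Hochschild dimension $d$, the set $\real_s(B)$ is periodic in $s$ for $s\geq d-2$, and the period divides $2$ if $B$ lifts to $\ZZ/p^2$.

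\bigskip
A second application concerns enhancements of triangulated categories. The core of the derived Auslander--Iyama correspondence of Jasso and Muro \cite{JM}, which builds on \cite{Mur}, is an existence and uniqueness theorem for $A_\infty$-structures whose restricted universal Massey product is a unit in Hochschild--Tate cohomology. It is proved there for twisted Laurent polynomials over a finite-dimensional self-injective algebra. In our terms, the condition says that $M$ vanishes in $\sg(B)$, and the zero object has exactly one algebra structure. The theorem therefore holds for all Gorenstein algebras over all ground rings, in the above range.

\bigskip
Several ingredients come from earlier work. The term Moore algebra is due to Lazarev \cite{Laz}, who studied two-cell complexes over a commutative graded ring and already met ramified extensions of discrete valuation rings. Burklund \cite{Bur} developed obstruction theory for multiplications on such quotients in stable monoidal categories. Monads with invertible twist are studied in \cite{Chr}, and Gammage, Hilburn, and Mazel-Gee \cite{GHM} showed that the associated graded functor of filtered complexes is the universal spherical functor. Section \ref{sec:dictionary} is in this spirit, although we give direct proofs. The tower in Section \ref{sec:moore} is of Goerss--Hopkins type, compare \cite{PV}. The agreement of Ext and Tate cohomology in high degrees goes back to Buchweitz \cite{Buch}, and singular Hochschild cohomology has been developed in \cite{Wang,Kel}. To our knowledge, Theorem \ref{main} and the general comparison with filtered rings are new.

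\bigskip
Section \ref{sec:realisations} fixes the categories we work in. In Section \ref{sec:moore} we set up the obstruction theory of Moore algebras, and in Section \ref{sec:dictionary} we identify them with realisations. The main theorem and its first consequences are in Section \ref{sec:singular}. Section \ref{sec:rings} deals with dg rings and filtered rings.

\section{Realisations}\label{sec:realisations}

We fix a commutative ring $k$ and use homological degrees. Categories are $\infty$-categories in the sense of \cite{HA}, and tensor products and (co)limits are derived. We enlarge the universe whenever we need to regard a category as small. Mapping complexes in $k$-linear stable categories are denoted by $\map(X,Y)$. A complex is \emph{$m$-connective} if its homology vanishes below degree $m$. We identify dg algebras up to quasi-isomorphism with associative algebras in $D(k)$ \cite[Proposition 7.1.4.6]{HA}.

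Let $B=\bigoplus_{w\in\ZZ}B_w$ be a graded $k$-algebra. We call $w$ the \emph{weight}. Weights do not produce signs. For $s\geq0$, let $B^{[s]}$ be the weight-graded dg algebra with zero differential which has $B_w$ in weight $w$ and degree $sw$.

\begin{definition}
For $s\geq1$, an \emph{$s$-realisation} of $B$ is a dg $k$-algebra $A$ with an algebra isomorphism $H_*(A)\cong B^{[s]}$. A \emph{$0$-realisation} is a $k$-algebra $A$ with an exhaustive multiplicative decreasing filtration $\{F^wA\}_{w\in\ZZ}$ such that $1\in F^0A$ and $A=\lim_wA/F^wA$, together with an algebra isomorphism $\gr A\cong B$. In both cases we call the given isomorphism the \emph{marking}. We write $\real_s(B)$ for the set of $s$-realisations up to zigzags of quasi-isomorphisms (resp.~filtered isomorphisms) preserving the marking.
\end{definition}

Forgetting the marking corresponds to taking orbits under the group of graded automorphisms of $B$. For $s\geq1$ we filter an $s$-realisation by $F^wA=\tau_{\geq sw}A$. In this way every $s$-realisation, $s\geq0$, is a complete filtered dg algebra with associated graded $B^{[s]}$.

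\bigskip
Let $\cC$ be the derived category of graded right $B$-modules, and let $L$ be the weight shift $X\mapsto X(1)$, where $X(i)_w=X_{i+w}$. The free modules $B(i)$ span an ordinary category $\cB$ which generates $\cC$. Let $\cV$ be the category of $k$-linear colimit-preserving endofunctors of $\cC$. It is monoidal under composition, and it is the derived category of $\cB$-bimodules. We put
\[T=L[s],\qquad U=U_s=T^{-1}[-1]=L^{-1}[-s-1],\qquad P_i=T^iB.\]
Thus
\begin{equation}\label{homs}
\map(P_i,P_j)=B_{j-i}[s(j-i)].
\end{equation}
The regrading $X\mapsto(X_w[sw])_w$ identifies $\cC$ with the derived category of weight-graded dg $B^{[s]}$-modules, and $T$ with the weight shift. We use this identification in Section \ref{sec:dictionary}.

For an invertible object $U$ of a monoidal category $\cW$, let $\cW^U$ be the monoidal category of objects $X$ equipped with an equivalence $\alpha_X\colon U\otimes X\simeq X\otimes U$. Its mapping complexes are
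\begin{equation}\label{equaliser}
\map_{\cW^U}(X,Y)=\fib\big(\map(X,Y)\To\map(U\otimes X,Y\otimes U)\big),
\end{equation}
where $c$ is sent to $\alpha_Y(U\otimes c)-(c\otimes U)\alpha_X$, compare \cite[Proposition II.1.5]{NS}. An object of $\cV^{U_s}$ is an endofunctor commuting with $L$, i.e.~one which is linear over graded complexes. Hence $\cV^{U_s}$ is the derived category of graded modules over
\[B^e=B\otimes_kB^{\op},\]
see \cite[Theorem 4.8.4.1]{HA}. Recall that this tensor product is derived.

\bigskip
We will use the following observation on Verdier quotients twice.

\begin{lemma}\label{verdier}
Let $\cJ$ be a stable subcategory of a $k$-linear stable category $\cD$, and let $Y_0\to Y_1\to\cdots$ be a sequence in $\cD$ with $\colim_m\map(J,Y_m)=0$ for all $J\in\cJ$. Then, for all $X\in\cD$,
\[\colim_m\map_{\cD}(X,Y_m)\simeq\colim_m\map_{\cD/\cJ}(X,Y_m).\]
\end{lemma}

\begin{proof}
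By \cite[Theorem I.3.3]{NS}, the fibre of $\map_{\cD}(X,Y)\to\map_{\cD/\cJ}(X,Y)$ is the filtered colimit of $\map(X,J)$ over all maps $J\to Y$ with $J\in\cJ$. Any map $J\to Y_m$ becomes null at a later stage, so every homology class of the fibre eventually dies.
\end{proof}

\section{Moore algebras}\label{sec:moore}

In this section $\cW$ is any $k$-linear stable monoidal category and $U$ is an invertible object. We abbreviate $U^n=U^{\otimes n}$.

\begin{definition}
A \emph{Moore algebra of type $U$} is an associative algebra $M$ in $\cW$ together with an equivalence $\mu\colon\cofib(\one\to M)\simeq U$. They form a space $\moo(\cW,U)$.
\end{definition}

\begin{example}
Take $B=k$, $s=0$, and $\cW=\cV$. The trivial square-zero extension $M=\one\oplus U$ is the exterior algebra on an operator which raises the weight by one and lowers the degree by one. If we call $-w$ the horizontal degree, then $M$-modules in $\cC$ are bicomplexes, up to maps inducing isomorphisms on vertical homology.
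\end{example}

For $n\geq1$, define
\[Z_n(\cW)=\fib\big(\map(U^n,\one)\To\map(U^{n+1},U)\big),\qquad c\mapsto U\otimes c\pm c\otimes U.\]
The sign only depends on $n$, and its value will not matter. By \eqref{equaliser}, this is the mapping complex in $\cW^U$ from the invertible object $(U^n,\mp\id)$ to $\one$.

\begin{proposition}\label{tower}
The space $\moo(\cW,U)$ is the limit of a tower $\cdots\to X_1\to X_0=*$ with fibre sequences
\[X_n\To X_{n-1}\To\Omega^\infty\big(Z_n(\cW)[3-n]\big),\qquad n\geq1.\]
These are natural with respect to $k$-linear exact monoidal functors.
\end{proposition}

\begin{proof}
Passing to the Ind-completion changes neither $\moo(\cW,U)$ nor $Z_n(\cW)$, so we may assume that $\cW$ is presentable and that $\otimes$ preserves colimits. In this proof, graded means $\mathbb N$-graded, and $k\langle n\rangle$ denotes $k$ placed in weight $n$.

Let $S$ be a graded commutative dg $k$-algebra with weight zero part $k$. We write $\cW_S$ for the monoidal category of $S$-modules in graded objects of $\cW$. Let $M_0=\one\oplus U$ be the trivial square-zero algebra in $\cW_k$, with $U$ in weight $1$. Let $\defo(S)$ be the space of algebras in $\cW_S$ equipped with an equivalence from their base change along $S\to k$ to $M_0$.

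\bigskip
We first check that
\[\defo(k[\tau])\simeq\moo(\cW,U),\]
where $\tau$ has weight $1$ and degree $0$. A $k[\tau]$-module is a sequence $Y_0\to Y_1\to\cdots$, and its base change to $k$ is the associated graded. The functor $Y\mapsto(Y_0\to\colim Y)$ is a monoidal localisation onto the arrow category with the pointwise tensor product. Its local objects are the sequences which are constant from weight $1$ on. Hence algebras of the form $\one\to M=M=\cdots$ are the same as algebras $M$ in $\cW$. Moreover, taking the weight $1$ part is an equivalence from graded algebras of the form $\one\oplus Y$, with $Y$ in weight $1$, to $\cW$. Its inverse is the truncated free algebra. So an identification of $\gr M$ with $M_0$ is the same as an equivalence $\mu$.

\bigskip
Next, a pullback $S=S'\times_{S''}S'''$ induces an equivalence
\[\cW_S\simeq\cW_{S'}\times_{\cW_{S''}}\cW_{S'''}.\]
Indeed, the functor is fully faithful because tensoring is exact. Its right adjoint sends $(Y',Y'',Y''')$ to $Y'\times_{Y''}Y'''$. This is conservative, since the three modules agree in the lowest weight in which one of them is non-zero. Therefore $\defo$ preserves pullbacks.

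Put $S_n=k[\tau]/(\tau^{n+1})$ and $X_n=\defo(S_n)$. We have $\cW_{k[\tau]}\simeq\lim_n\cW_{S_n}$, since $k[\tau]$ and $S_n$ agree in weights $\leq n$. The map $S_n\to S_{n-1}$ is a square-zero extension by $k\langle n\rangle$, so
\[S_n\simeq S_{n-1}\times_{k\oplus k\langle n\rangle[1]}k,\qquad k\oplus k\langle n\rangle[1]\simeq k\times_{k\oplus I}k,\qquad I=k\langle n\rangle[2].\]
This yields fibre sequences $X_n\to X_{n-1}\to\Omega\defo(k\oplus I)$.

\bigskip
It remains to compute $\Omega\defo(k\oplus I)$. It is the space of automorphisms of the trivial deformation, i.e.~of algebra maps $M_0\to M_0\otimes(k\oplus I)$ lifting the identity. Graded complexes form the free presentable $k$-linear monoidal category on one object. Hence there is a monoidal functor from graded complexes to $\cW_k$ sending $k\langle1\rangle$ to $U$ in weight $1$. It takes $D=k[y]/(y^2)$, with $y$ of weight $1$ and degree $0$, to $M_0$. Its right adjoint
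\[\psi(Y)_r=\map(U^r,Y_r)\]
is lax monoidal. So we are looking at the lifts of a map of graded dg algebras $D\to\psi(M_0)$ to $\psi(M_0\otimes(k\oplus I))$. The latter is an infinite loop object over $\psi(M_0)$, as we see by suspending $I$. It is therefore the trivial square-zero extension of $\psi(M_0)$ by the bimodule $N=\psi(M_0\otimes I)$ \cite[Theorem 7.3.4.13]{HA}. By \cite[Theorem 7.3.5.1]{HA}, the space of lifts is the space of $D$-bimodule maps from $\ker(D\otimes D\to D)$ to $N$.

This kernel has the standard resolution with one free generator of weight $r$ in degree $r-1$ for each $r\geq1$, and with differentials $y\otimes1\pm1\otimes y$. The bimodule $N$ is concentrated in two weights,
\[N_n=\map(U^n,\one)[2],\qquad N_{n+1}=\map(U^{n+1},U)[2],\]
and $y$ acts on the left and on the right by $c\mapsto U\otimes c$ and $c\mapsto c\otimes U$. Thus the mapping complex is $Z_n(\cW)[2][1-n]$, as claimed. Every step is natural in $\cW$.
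\end{proof}

\begin{corollary}\label{comparison}
Let $\cW\to\cW'$ be a $k$-linear exact monoidal functor, let $U'$ be the image of $U$, and let $\Phi_n$ be the fibre of $Z_n(\cW)\to Z_n(\cW')$. The map
\[\pi_0\moo(\cW,U)\To\pi_0\moo(\cW',U')\]
is surjective if $\Phi_n$ is $(n-2)$-connective for all $n\geq1$, and bijective if $\Phi_n$ is $(n-1)$-connective for all $n\geq1$.
\end{corollary}

\begin{proof}
The fibre over any point of $\moo(\cW',U')$ is the limit of a tower $Y_n$, where $Y_0=*$ and $Y_n$ is the fibre of a map $Y_{n-1}\to\Omega^\infty(\Phi_n[3-n])$. Under the first hypothesis the target is connected. Then all maps $Y_n\to Y_{n-1}$ are surjective on $\pi_0$, and the limit is not empty. Under the second hypothesis the target is simply connected. Then all these maps have connected fibres, and the limit is connected.
\end{proof}

\section{The Moore algebra of a realisation}\label{sec:dictionary}

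We now return to the category $\cV$ of Section \ref{sec:realisations}. The aim of this section is the following result.

\begin{theorem}\label{dictionary}
For every graded $k$-algebra $B$ and every $s\geq0$ there is a bijection
\[\Psi\colon\pi_0\moo(\cV,U_s)\To\real_s(B),\]
which is natural with respect to isomorphisms of $B$.
\end{theorem}

We start with the construction of $\Psi$. Let $(M,\mu)$ be a Moore algebra, and let $\cD$ be the category of $M$-modules in $\cC$. The forgetful functor $u\colon\cD\to\cC$ is conservative and preserves colimits. It has a left adjoint $f$ with $uf=M$. Define $\Theta$ and $\tau$ by the cofibre sequence
\[fu\To\id\stackrel{\tau}{\To}\Theta.\]
The unit of $M$ provides a section of $ufu=Mu\to u$. Hence $u\tau$ is null, and $\mu$ induces an equivalence
\begin{equation}\label{theta}
u\Theta\simeq\cofib(\one\to M)[1]\,u\simeq T^{-1}u.
\end{equation}
A \emph{lift} of $P_i$ is an object $X\in\cD$ with an isomorphism $uX\cong P_i$. In this case, $\Theta X$ is a lift of $P_{i-1}$ by \eqref{theta}.

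\begin{lemma}\label{filtration}
If $X$ and $Y$ are lifts of $P_i$ and $P_j$, there is a short exact sequence
\[0\To H_*\map(\Theta X,Y)\stackrel{\tau^*}{\To}H_*\map(X,Y)\stackrel{u}{\To}B_{j-i}[s(j-i)]\To0.\]
The filtration of $H_*\map(X,Y)$ by the subgroups $H_*\map(\Theta^nX,Y)$ is complete.
\end{lemma}

\begin{proof}
Consider the tower $\map(\Theta^nX,Y)$, $n\geq0$, defined by the maps $\tau_{\Theta^nX}$. Its limit vanishes, because $u\tau$ is null and hence $\colim_n\Theta^nX=0$. By \eqref{homs}, the cofibre of $\map(\Theta^{n+1}X,Y)\to\map(\Theta^nX,Y)$ is
\[\map(fu\Theta^nX,Y)=\map(P_{i-n},P_j)=B_{j-i+n}[s(j-i+n)].\]
These degrees do not decrease with $n$, whereas connecting homomorphisms lower the degree. So all connecting homomorphisms between finite subquotients of the tower vanish. We conclude by passing to the limit.
\end{proof}

\begin{lemma}\label{lifts}
Every $P_i$ has a lift. Any two lifts are related by an isomorphism over the identity of $P_i$.
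\end{lemma}

\begin{proof}
Write $P=P_i$ and $C_n=P_{i-n}[-1]$. By \eqref{homs}, every map $P_{i-n}[-2]\to P$ with $n\geq1$ is null. We construct objects $X_n\in\cD$ with $uX_n\cong P\oplus C_n$.

We take $X_1=fP$. Here $uX_1=MP$ is the cofibre of a map $P_{i-1}[-2]\to P$, so it splits as required. Given $X_n$, let $X_{n+1}$ be the cofibre of the map $fC_n\to X_n$ adjoint to the inclusion of $C_n$. Cancelling $C_n$ in $MC_n\to P\oplus C_n$, we see that $uX_{n+1}$ is the cofibre of a map $UC_n=P_{i-n-1}[-2]\to P$. Hence $uX_{n+1}\cong P\oplus C_{n+1}$, and $uX_n\to uX_{n+1}$ is the identity on $P$ and null on $C_n$. Therefore $\colim_nX_n$ is a lift of $P$.

By Lemma \ref{filtration}, the identity of $P$ comes from a map between any two given lifts. This map is invertible since $u$ is conservative.
\end{proof}

Choose lifts $Q_i$ of $P_i$, $i\in\ZZ$, and isomorphisms of lifts $\Theta Q_i\cong Q_{i-1}$. Then $\tau$ gives maps
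\[t_i\colon Q_i\To Q_{i-1}\]
with fibre $fP_i$. Let $\cA$ be the full $k$-linear subcategory of $\cD$ on the objects $Q_i$, and write $H(i,j)=H_*\map(Q_i,Q_j)$.

\begin{lemma}\label{shift}
The map $\Theta\colon H(i,j)\to H(i-1,j-1)$ is bijective. Composition with $t_j$ is an injection $H(i,j)\to H(i,j-1)$, and $u$ identifies its cokernel with $B_{j-1-i}[s(j-1-i)]$.
\end{lemma}

\begin{proof}
Naturality of $\tau$ says that $t_ja=\Theta(a)t_i$ for $a\in H(i,j)$. For $a=t_i$ we obtain $\Theta(t_i)=t_{i-1}$, because precomposition with $t_i$ is injective. So $\Theta$ preserves the filtrations of Lemma \ref{filtration}. By \eqref{theta} it induces the identity of $B_{j-i+n}$ on the $n$-th quotients, hence it is bijective. The second claim now follows from $t_ja=\Theta(a)t_i$ and Lemma \ref{filtration}.
\end{proof}

Let $\cD_0\subset\cD$ be the stable subcategory generated by the $Q_i$, and $\cD_1\subset\cD_0$ the one generated by the $fP_i$. We define $A$ as the endomorphism dg algebra of $Q_0$ in $\cD_0/\cD_1$. In this quotient the maps $t_i$ identify all $Q_i$. They induce null maps on $\map(fP_l,-)=\map(P_l,u(-))$, so Lemma \ref{verdier} shows that
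\[A\simeq\colim_n\map(Q_i,Q_{j-n})\qquad\text{for all }i,j.\]
By Lemma \ref{shift}, $H_*(A)$ is the union of the subgroups $F^j=H(0,j)$, and $u$ gives isomorphisms $F^j/F^{j+1}\cong B_j[sj]$. This filtration is complete by Lemma \ref{filtration}. The product of $a\in F^n$ and $b\in F^m$ is represented by $\Theta^{-m}(a)b\in F^{n+m}$, which $u$ sends to $T^m(ua)\,ub$. This is the product in $B^{[s]}$. Thus $A$ is an $s$-realisation of $B$. For $s=0$ it is concentrated in degree zero and carries the above filtration.

We set $\Psi(M,\mu)=A$. This is independent of the choices, since $Q_0$ is unique up to isomorphism of lifts, and $F^j$ and its map to $B_j$ can be described in terms of maps $\Theta^nQ_0\to\Theta^{n-j}Q_0$ for large $n$.

\begin{proof}[Proof of Theorem \ref{dictionary}]
Naturality is clear from the construction. For injectivity, we recover $(M,\mu)$ from $A=\Psi(M,\mu)$ in three steps.

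\bigskip
First, $A$ determines $\cA$, the functor $u\colon\cA\to\cC$, and the homotopy classes $t_i$. Indeed, the quotient functor identifies $\map(Q_i,Q_j)$ with $F^{j-i}A$ and $t_i$ with $1\in F^{-1}A$. For $s=0$ this describes $\cA$ as an ordinary category. For $s\geq1$, replace $Q_i$ with $Q_i[-si]$. Then $\cA$ becomes the connective cover of the full subcategory of $A$-modules on the objects $A[-si]$. In both cases $u$ now lands in the ordinary category $\cB$. It is therefore determined by its effect on $H_0$, which is given by the marking.

\bigskip
Second, $u\colon\cA\to\cC$ determines the algebra $M$. Extend the inclusion of $\cA$ to a colimit-preserving functor $e\colon D(\cA)\to\cD$, and put $v=ue$. The object $\fib(t_i)$ of $D(\cA)$ is compact, and $e$ sends it to $fP_i$. The natural map
\[\map(\fib(t_i),X)\To\map(fP_i,eX)=\map(P_i,vX)\]
is an equivalence for representable $X$, hence for all $X\in D(\cA)$. Since the $P_i$ generate $\cC$, the functor $v$ has a $k$-linear left adjoint $f'$, and the canonical map $f\to ef'$ is an equivalence. So the action of $M$ on $v$ is adjoint to an equivalence $M=uf\to vf'$. This exhibits $M$ as the endomorphism algebra of $v$ in $\cV$, compare \cite[Lemma 4.7.3.1]{HA}. Hence we recover $M$ together with its action on $v$, that is, together with the functor $e$.

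\bigskip
Third, we recover $\mu$. By Lemma \ref{filtration}, the isomorphism $\Theta Q_i\cong Q_{i-1}$ is determined by $t_i$. It is an isomorphism of lifts, so its image under $u$ determines the component of $\mu$ at $P_i$. Finally, an automorphism of $U$ is determined up to homotopy by its components at the $P_i$, because $H_0\map(U,U)=H_0\map(\one,\one)$ is the centre of $\cB$. This proves injectivity.

\bigskip
For surjectivity, let $A$ be an $s$-realisation. Let $\cD'$ be the category of filtered right $A$-modules, with the filtration shift $T$, and let $u'=\gr\colon\cD'\to\cC$. We have $u'T=Tu'$. The functor $u'$ has a left adjoint $f'$, which regards $T^{-1}X[-1]$ as a filtered module with zero structure maps. The counit fits in a cofibre sequence
\[f'u'\To\id\To T^{-1},\]
where the second map is given by the structure maps $F^w\to F^{w-1}$. These statements are immediate for filtered complexes, and the general case follows by passing to $A$-modules.

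Let $M=u'f'$, an algebra in $\cV$. As in \eqref{theta}, the cofibre sequence gives an equivalence
\[\cofib(\one\to M)[1]\,u'\simeq u'T^{-1}=T^{-1}u'.\]
For $A=k$ it is linear over filtered complexes, so it comes from an equivalence $\mu\colon\cofib(\one\to M)\simeq U$. By passing to $A$-modules, the same holds in general.

The comparison functor from $\cD'$ to the category $\cD$ of $M$-modules commutes with the forgetful functors and their left adjoints. So it takes $T^{-1}$ to $\Theta$, compatibly with \eqref{theta}, and it takes the objects $T^iA$ to lifts $Q_i$. The induced maps
\[F^{j-i}A=\map(T^iA,T^jA)\To\map(Q_i,Q_j)\]
are maps of complete filtered complexes which induce the identity on associated graded. Hence they are equivalences. Passing to the quotients in which the maps $t_i$ are inverted, and using $\colim_nF^{-n}A=A$, we obtain $\Psi(M,\mu)=A$ as marked algebras.
\end{proof}

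\begin{remark}\label{massey}
The Moore algebra of $A$ is the cofibre of a map
\[\theta(A)\colon L^{-1}[-s-2]\To\one\]
in $\cV$. The proof shows that $M=vf'$ is left adjoint to tensoring with $\cB\otimes_{\cA}\cB$. This bimodule has homology in degrees $0$ and $s+1$, and $\theta(A)$ is the mate of its $k$-invariant. For $s\geq1$, this is, up to sign, the first $k$-invariant of the dg category $\cA$. It is known as the universal Toda bracket \cite{BD}, or the restricted universal Massey product \cite{JM}.
\end{remark}

\section{The singularity category of bimodules}\label{sec:singular}

We are now ready to pass to the singularity category. From now on we assume that $B$ has finite projective dimension as a $k$-module. This is automatic if $k$ is a field or $\ZZ$.

\bigskip
The representable bimodules in $\cV$ are the functors
\[G_{a,b}(X)=\map(B(a),X)\otimes_kB(b),\qquad a,b\in\ZZ.\]
Let $\cJ\subset\cV$ be the thick subcategory generated by all direct sums of representables. These are the bimodules of finite projective dimension. Since $G_{a,b}G_{c,d}=B_{d-a}\otimes_kG_{c,b}$, our assumption on $B$ implies that $\cJ$ is closed under composition. Let
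\[\cV^b=\{V\in\cV\mid V\cJ\subset\cJ\text{ and }\cJ V\subset\cJ\}.\]
This is a thick monoidal subcategory which contains $L^{\pm1}$, and $\cJ$ is a two-sided ideal in it.

\begin{definition}
The \emph{singularity category of bimodules} is the Verdier quotient
\[\sg(B)=\cV^b/\cJ.\]
We say that $B$ is \emph{$g$-Gorenstein} if $\ext^i_{B^e}(B,N)=0$ for all $i>g$ and all free graded $B^e$-modules $N$.
\end{definition}

Here $\ext$ is computed in graded modules, and free means a direct sum of weight shifts of $B^e$. The underlying object in $\cV$ of such a module is a direct sum of representables. Since $\cJ$ is a two-sided ideal, $\sg(B)$ is a $k$-linear stable monoidal category and the quotient functor is monoidal, by \cite[Proposition 2.2.1.9]{HA} applied to Ind-completions.

Every Moore algebra of type $U_s$ in $\cV$ lies in $\cV^b$. So Theorem \ref{dictionary} provides a map
\[\rho_s\colon\real_s(B)\To\pi_0\moo(\sg(B),U_s).\]

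\begin{theorem}\label{main}
Let $B$ be a $g$-Gorenstein graded algebra over a commutative ring $k$, and let $s\geq0$. The map $\rho_s$ is natural with respect to isomorphisms of $B$, and it is
\begin{itemize}
\item bijective if $s\geq g-1$,
\item surjective if $s\geq g-2$.
\end{itemize}
\end{theorem}

\begin{proof}
Naturality is clear. For $X,Y\in\cV^b$, let $\Phi(X,Y)$ be the fibre of $\map_{\cV}(X,Y)\to\map_{\sg(B)}(X,Y)$. For a graded $B^e$-module $N$ whose underlying object is in $\cV^b$, let $\Phi^U(N)$ be the fibre of
\[\map_{\cV^U}(\one,N)\To\map_{\sg(B)^U}(\one,N).\]
This is an exact functor of $N$. By \eqref{equaliser}, it is the fibre of a natural map $\Phi(\one,N)\to\Phi(U,NU)$.

\bigskip
We claim that $\Phi^U(N)$ is $(-g)$-connective if $N$ is concentrated in degree $0$. Since $B^e$ is connective, $N$ is the colimit of a sequence of skeleta $N_m$, where $N_m$ is built from free graded $B^e$-modules in degrees $0,\dots,m$ and $N/N_m$ is $(m+1)$-connective.

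We have $\map(G_{a,b},Y)=\map(B(b),YB(a))$. So for each $J\in\cJ$, the connectivity of $\map(J,N/N_m)$ and of $\map(J,(N/N_m)U)$ tends to infinity with $m$. Lemma \ref{verdier} then shows that $\colim_m\Phi^U(N/N_m)=0$. Moreover, $N_m$ lies in $\cJ$, hence it vanishes in $\sg(B)^U$. Therefore
\[\Phi^U(N)\simeq\colim_m\Phi^U(N_m)\simeq\colim_m\map_{B^e}(B,N_m).\]
Each $\map_{B^e}(B,N_m)$ is $(-g)$-connective by the Gorenstein hypothesis. This proves the claim.

\bigskip
We now apply Corollary \ref{comparison} to $\cV^b\to\sg(B)$. Recall that $Z_n$ is the complex of maps from $(U^n,\mp\id)$ to $\one$. Tensoring with the inverse of this object, we find that
\[\Phi_n\simeq\Phi^U(N)[n(s+1)],\]
where $N$ is a graded $B^e$-module with underlying object $L^n$. In particular, $N$ is concentrated in degree $0$. Hence $\Phi_n$ is $(n+ns-g)$-connective, and $n+ns-g\geq n+s-g$ for all $n\geq1$. This is at least $n-1$ if $s\geq g-1$, and at least $n-2$ if $s\geq g-2$.
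\end{proof}

\begin{remark}
If $B$ has projective dimension $g$ over $B^e$, then $\sg(B)=0$, and we recover the familiar fact that $\real_s(B)$ is a point for $s\geq g-1$, compare \cite{RW}. This also shows that the range in Theorem \ref{main} cannot be improved. Indeed, over a field, $B=k[x,y]$ with generators of weight $1$ has $g=2$. It has a commutative $0$-realisation and a non-commutative one, given by $xy-yx=x^3$.
\end{remark}

\begin{corollary}\label{periodicity}
Let $B$ be $g$-Gorenstein, and suppose that we are given an isomorphism $\one\cong\one[m]$ in $\sg(B)$, $m\geq1$. It induces a map $\real_s(B)\to\real_{s+m}(B)$ for all $s\geq\max(0,g-2)$, which is surjective. It is bijective if $s\geq g-1$.
\end{corollary}

\begin{proof}
We obtain an isomorphism $U_s\cong U_{s+m}$ in $\sg(B)$. It identifies the targets of $\rho_s$ and $\rho_{s+m}$, and the latter map is bijective.
\end{proof}

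\begin{corollary}\label{units}
Let $B$ be $g$-Gorenstein and $s\geq\max(0,g-1)$. For every isomorphism $\theta\colon L^{-1}[-s-2]\cong\one$ in $\sg(B)$, there is exactly one $A\in\real_s(B)$ such that $\theta(A)$ maps to $\theta$.
\end{corollary}

\begin{proof}
The map $\theta(A)$ is invertible in $\sg(B)$ if and only if the Moore algebra of $A$ vanishes there. The zero object has a unique algebra structure, and to give $\mu\colon\cofib(\one\to0)\cong U_s$ is to give $\theta$. Now apply Theorem \ref{main}.
\end{proof}

\begin{example}\label{selfinjective}
Let $k$ be a field and $\Lambda$ a finite-dimensional algebra of injective dimension at most $r$ on both sides. Let $B$ be $\Lambda[x;\alpha]$ or $\Lambda[x^{\pm1};\alpha]$, where $\alpha$ is an automorphism and $x$ has weight $1$. For any vector space $V$,
\[\ext^i_{\Lambda^e}(\Lambda,\Lambda\otimes V\otimes\Lambda)=\ext^i_\Lambda(\Lambda^*,V\otimes\Lambda)=0,\qquad i>r.\]
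The exact sequence
\[0\To B\otimes_\Lambda B_1\otimes_\Lambda B\To B\otimes_\Lambda B\To B\To0\]
then shows that $B$ is $(r+1)$-Gorenstein. So the previous results apply for $s\geq r$. For $r=0$, $s\geq1$, and $B=\Lambda[x^{\pm1};\alpha]$, Corollary \ref{units} is the existence and uniqueness result for minimal $A_\infty$-structures of Jasso and Muro \cite{JM}.

If the $m$-th syzygy of the bimodule $\Lambda$ is isomorphic to $\Lambda$, then there is a map $\Lambda\to\Lambda[m]$ with perfect cofibre. Tensoring with $k[x]$, we get $\one\cong\one[m]$ in $\sg(\Lambda[x])$. For such a periodic self-injective algebra, dg algebras with homology $\Lambda[x]$, $|x|=m$, are therefore in bijection with complete filtered algebras with associated graded $\Lambda[x]$, both taken with markings.
\end{example}

\section{Dg rings and filtered rings}\label{sec:rings}

In this section we fix a non-zero-divisor $\pi\in k$ and put $K=k/\pi$. We let $B$ be a graded $K$-algebra which is projective as a $K$-module, and we study its realisations over $k$. The main case is $k=\ZZ$ and $\pi=p$ a prime. Then $B$ is an arbitrary graded $\FF_p$-algebra, and its realisations are dg rings and filtered rings.

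We write $B^\varepsilon=B\otimes_KB^{\op}$. The \emph{Hochschild dimension} of $B$ is its projective dimension as a graded $B^\varepsilon$-module. We assume throughout that it is at most $d<\infty$.

The commutative algebra $E=K\otimes_kK$ is the exterior $K$-algebra on a generator $\epsilon$ of degree $1$. The algebra $B^e$ is an $E$-algebra, it is projective as an $E$-module, and $K\otimes_EB^e=B^\varepsilon$.

\begin{lemma}\label{gorenstein}
The $k$-algebra $B$ is $(d-1)$-Gorenstein. Moreover, a bounded below graded $B^e$-module $X$ lies in $\cJ$ if $K\otimes_EX$ has finite projective dimension over $B^\varepsilon$.
\end{lemma}

\begin{proof}
The projective dimension of $B$ over $k$ is at most $1$. Let $N$ be a free graded $B^e$-module. It is projective over $E$, and $E\simeq\map_K(E,K)[1]$. So the $B^\varepsilon$-module $\map_E(K,N)$, formed weightwise, is concentrated in degree $1$. By adjunction,
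\[\map_{B^e}(B,N)=\map_{B^\varepsilon}(B,\map_E(K,N)),\]
which is $(1-d)$-connective.

For the second claim, choose $m$ such that
\[\ext^i_{B^e}(X,N)=\ext^i_{B^\varepsilon}(K\otimes_EX,N)=0\]
for all $i>m$ and all $N$ concentrated in degree $0$. Using Postnikov towers, we see that every map from $X$ to an $(m+1)$-connective module is null. Hence $X$ is a retract of its $m$-skeleton, which lies in $\cJ$.
\end{proof}

A \emph{lift} of $B$ is a flat graded $k/\pi^2$-algebra $\tilde B$ with an isomorphism $\tilde B/\pi\cong B$. By classical deformation theory, the obstruction to its existence lies in $\ext^3_{B^\varepsilon}(B,B)$, and the isomorphism classes of lifts form a torsor under $\ext^2_{B^\varepsilon}(B,B)$. So lifts exist if $d\leq2$, and they are unique if $d\leq1$.

\begin{lemma}\label{two}
A lift $\tilde B$ determines an isomorphism $\one\cong\one[2]$ in $\sg(B)$.
\end{lemma}

\begin{proof}
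The graded $B^e$-module $C=\tau_{\leq1}(B\otimes_{\tilde B}B)$ has $H_0(C)=B$ and $H_1(C)=\pi\tilde B\cong B$. So there is a cofibre sequence
\[B[1]\To C\To B.\]
Multiplication by $\epsilon$ is a bimodule map $H_0(C)\to H_1(C)$. By naturality of $\operatorname{Tor}_1$ along $k\to\tilde B$, it sends $1$ to $\pm\pi$, so it is an isomorphism. Hence $C$ is a projective $E$-module and $K\otimes_EC\simeq B$. By Lemma \ref{gorenstein}, $C$ lies in $\cJ$. Thus the connecting map $B\to B[2]$ is invertible in $\sg(B)$.
\end{proof}

In the absence of a lift, we can still find a periodicity of higher degree.

\begin{lemma}\label{ppower}
If $k=\ZZ$ and $\pi=p$, then $\one\cong\one[2q]$ in $\sg(B)$ for $q=p^{\lfloor d/2\rfloor}$.
\end{lemma}

\begin{proof}
Restriction from graded $B^\varepsilon$-modules to graded $B^e$-modules is monoidal for $\otimes_B$. Its right adjoint therefore takes $B$ to an algebra $Y=\map_E(\FF_p,B)$ in graded $B^\varepsilon$-modules, and $\map_{B^\varepsilon}(B,Y)=\map_{B^e}(B,B)$. The homology ring of $Y$ is the derived Hochschild cohomology
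\[\HH^*_{\ZZ}(\FF_p,B)=B[\sigma],\]
where $\sigma$ is the image of the generator of $\HH^*_{\ZZ}(\FF_p,\FF_p)=\ext^*_E(\FF_p,\FF_p)=\FF_p[\sigma]$. It has cohomological degree $2$ and it is central. The Postnikov filtration of $Y$ gives a multiplicative spectral sequence
\[E_2=\ext^*_{B^\varepsilon}(B,B)[\sigma]\Longrightarrow\ext^*_{B^e}(B,B),\]
concentrated in columns $0,\dots,d$. Only the differentials $d_r$ with $r$ odd and $3\leq r\leq d$ can be non-zero. If a power of $\sigma$ survives to $E_r$, then its $p$-th power is a $d_r$-cycle by the Leibniz rule. So $\sigma^q$ is a permanent cycle. In other words, there is a map $\beta\colon B\to B[2q]$ of graded $B^e$-modules whose restriction along $\FF_p\to B$ is $\sigma^q\in\ext^{2q}_E(\FF_p,B)$.

\bigskip
The homology of $\FF_p\otimes_EB$ is $B\otimes\operatorname{Tor}^E_*(\FF_p,\FF_p)$, i.e.~a copy of the bimodule $B$ in each even degree $2j\geq0$. The map $\beta$ induces bimodule maps from degree $2j$ to degree $2j-2q$. For $j\geq q$ they send $1$ to $\pm1$, because $\beta$ restricts to $\sigma^q$. Hence they are isomorphisms. It follows that $\FF_p\otimes_E\fib(\beta)$ has $q$ non-zero homology groups, all isomorphic to $B$. So $\fib(\beta)$ lies in $\cJ$ by Lemma \ref{gorenstein}.
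\end{proof}

\begin{theorem}\label{rings}
Let $B$ be a graded $K$-algebra, projective as a $K$-module, of Hochschild dimension at most $d$. Its realisations over $k$ satisfy the following:
\begin{itemize}
\item if $d\leq2$, there is a bijection $\real_0(B)\cong\real_s(B)$ for every even $s$,
\item if $B$ has a lift, there is a bijection $\real_s(B)\cong\real_{s+2}(B)$ for every $s\geq\max(0,d-2)$, and for $d=3$ there is a surjection $\real_0(B)\to\real_s(B)$ for every even $s$,
\item if $k=\ZZ$ and $\pi=p$, there is a bijection $\real_s(B)\cong\real_{s+2q}(B)$ for every $s\geq\max(0,d-2)$, where $q=p^{\lfloor d/2\rfloor}$.
\end{itemize}
The maps in the first two items only depend on the choice of a lift $\tilde B$. They commute with all automorphisms of $B$ which extend to $\tilde B$.
\end{theorem}

\begin{proof}
By Lemma \ref{gorenstein}, Corollary \ref{periodicity} applies with $g=d-1$. We use it with the isomorphisms of Lemmas \ref{two} and \ref{ppower}, recalling that a lift exists for $d\leq2$. The maps $\rho_s$ and the isomorphism of Lemma \ref{two} are natural with respect to isomorphisms of pairs $(B,\tilde B)$. This gives the last claim.
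\end{proof}

\begin{remark}
For $d=3$, the surjection $\real_0(B)\to\real_2(B)$ need not be injective. Let $\Lambda=\FF_p[a,b]$ in weight $0$ and $B=\Lambda[x^{\pm1}]$ with $x$ of weight $1$. Let $R_1$ and $R_2$ be the $p$-adic completions of
\[\ZZ[a,b]\qquad\text{and}\qquad\ZZ\langle a,b\rangle/(ab-ba-p^2).\]
With their $p$-adic filtrations, $R_1[1/p]$ and $R_2[1/p]$ are $0$-realisations of $B$, and only the first one is commutative. Here $\cB\simeq\Lambda$ and $\cA\simeq R_i$. The bimodules $\Lambda\otimes_{R_i}\Lambda$ are both equivalent, over $\Lambda$, to the bimodule $C$ of Lemma \ref{two} for the lift $\ZZ/p^2[a,b]$ of $\Lambda$. By Remark \ref{massey}, the two realisations have the same class $\theta$ for suitable markings, and this class is invertible in $\sg(B)$. Both Moore algebras therefore vanish in $\sg(B)$, and they have the same image under $\rho_0$.
\end{remark}

We finish with two cases in which the markings can be dropped.

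\begin{corollary}
Let $\FF$ be a finite field and $m,n\geq1$. There is a bijection between
\begin{itemize}
\item quasi-isomorphism classes of dg rings with homology isomorphic to $\FF[x,y]$, where $|x|=2m$ and $|y|=2n$,
\item isomorphism classes of complete filtered rings with associated graded isomorphic to $\FF[x,y]$, where $x$ and $y$ have weights $m$ and $n$.
\end{itemize}
For $m=n$, these are also in bijection with the isomorphism classes of complete local rings $(R,\mathfrak m)$, not necessarily commutative, such that $\gr_{\mathfrak m}R\cong\FF[x,y]$.
\end{corollary}

\begin{proof}
The field $\FF$ is separable over $\FF_p$, so $B=\FF[x,y]$ has Hochschild dimension $2$. Every graded ring automorphism of $B$ extends to the lift $W_2(\FF)[x,y]$, where $W_2$ denotes Witt vectors of length two. So we can pass to orbits in Theorem \ref{rings} with $s=2$. For the last claim, give $x$ and $y$ weight $1$ and take $s=2m$. Since $B$ is then generated by finitely many elements of weight $1$, completeness implies that $F^1R$ is the maximal ideal and that $F^wR=(F^1R)^w$.
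\end{proof}

In the same way, $B=\FF_p[x]$ gives a bijection between dg rings with homology $\FF_p[x]$, $|x|>0$ even, and complete discrete valuation rings with residue field $\FF_p$. This is the even case of the problem left open in \cite{DGI,BL}.

Following \cite{BL}, a \emph{dg division ring} is a non-zero dg ring in whose homology every non-zero homogeneous element is invertible. We say that it has \emph{period} $s$ if its homology is non-zero exactly in the degrees divisible by $s$. A \emph{non-archimedean local division ring} is a complete discretely valued division ring with finite residue field.

\begin{corollary}
For every even $s>0$, quasi-isomorphism classes of dg division rings of period $s$ with finite homology groups are in bijection with isomorphism classes of non-archimedean local division rings. The homology corresponds to the associated graded ring of the valuation.
\end{corollary}

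\begin{proof}
The homology rings in question are the $B^{[s]}$ with $B=\FF[x^{\pm1};\alpha]$, where $\FF$ is a finite field, $\alpha$ is an automorphism of $\FF$, and $x$ has weight $1$. The exact sequence in Example \ref{selfinjective} shows that $B$ has Hochschild dimension at most $1$ over $\FF_p$. Hence its lift is unique up to isomorphism, and all automorphisms of $B$ extend to it. A complete filtered ring has associated graded of this form if and only if it is a non-archimedean local division ring, filtered by its normalised valuation. We conclude by passing to orbits in Theorem \ref{rings}.
\end{proof}

\end{document}
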